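\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{note}[subsection]{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TAQ}{\mathrm{TAQ}}
\newcommand{\thh}[1]{\THH^{[#1]}}
\newcommand{\B}{\mathsf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title{Integral higher topological Hochschild homology of rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of integers in a number field, with different $\fD$. We prove that second order topological Hochschild homology of $A$ is a formal $E_\infty$-algebra with homotopy ring $\Gamma_A(y)/(\fD y)$. This determines $\thh{n}(A)$ for every $n\geq2$ without reducing coefficients, and we compute all of its homotopy groups. At unramified primes we also show that the homotopy groups of $X\otimes HA$ depend only on the homology of the connected finite type space $X$. This gives the iterated topological Hochschild homology groups of the integers.
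\end{abstract}

\maketitle

\section{Introduction}

Commutative ring spectra are tensored over spaces, so a commutative ring $A$ and a space $X$ give a commutative ring spectrum $X\otimes HA$, the Loday construction. The circle yields $\THH(A)$, and the $n$-sphere yields topological Hochschild homology of order $n$, written $\thh{n}(A)$. Spheres are the basic cases. They govern the effect of attaching a cell, for instance in the torus $T^r$, whose Loday construction is $r$-fold iterated $\THH$. Their stabilization is topological Andr\'e-Quillen homology \cite{Ba,BM}.

From now on $A$ is the ring of integers in a number field and $\fD$ is its different over $\Z$. B\"okstedt \cite{boe} and Lindenstrauss and Madsen \cite{LM} showed that
\begin{equation}\label{eq:LM}
\THH_{2j-1}(A)\cong A/j\fD,\qquad \THH_{2j}(A)=0\qquad(j>0).
\end{equation}
Dundas, Lindenstrauss and Richter \cite[Theorems 3.1 and 4.3]{DLR} computed $\thh{n}$ for all $n$ with coefficients in a residue field $A/P$, as a step towards the integral groups. Their answer gives the number of cyclic summands of $\thh{n}_*(A)$, but not the orders of these summands.

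To our knowledge, the only integral calculation with $n>1$ so far is that of $\thh{2}_*(\Z)$. Its ring structure is found in \cite[Theorem 2.1]{DLR2}. Klang \cite{klang} obtained the groups by Thom spectrum methods and treated all oriented surfaces. Barlasov \cite{Bar} recently used \cite{DLR} to compute the topological Andr\'e-Quillen homology of $\Z$ with $\F_p$-coefficients, and left the higher Bocksteins open. The Loday construction of $\F_p$ on tori was computed in a range by Veen \cite{Ve}, and for all tori at odd primes by Zha \cite{Zha}.

In this paper we carry out the integral calculation for all $A$ and all $n$.

\subsubsection*{Statement of results}
We write $\Gamma$ for divided power algebras and $\Lambda$ for exterior algebras. A commutative differential graded algebra (cdga), and in particular a graded commutative ring, is regarded as an $E_\infty$-algebra.

\medskip\noindent{\bf Theorem~\ref{thm:formal}.}
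\emph{There is an equivalence of augmented $E_\infty$-$A$-algebras
\[\thh{2}(A)\simeq\Gamma_A(y)/(\fD y),\qquad |y|=2.\]
For every $n\geq2$, $\thh{n}(A)$ is the $(n-2)$-fold derived bar construction on this graded ring.}

\medskip
The corresponding formality statement for $n=1$ is false (Note~\ref{note:one}). To make the bar constructions explicit we use Cartan's elementary complexes \cite{C}.

\begin{Def}\label{def:el}
Let $V$ be a discrete valuation ring of characteristic zero and residue characteristic $p>0$. For $m\geq1$ let $G(m)$ be $\Lambda_V(x)$ if $m$ is odd and $\Gamma_V(x)$ if $m$ is even, where $|x|=m$. For $a\in V$ let $C(m,a)$ be the cdga $G(m)\otimes G(m+1)$, with generators $x,x'$ and differential $dx'=ax$. Differentials are always extended to divided powers by $d\gamma_j(w)=\gamma_{j-1}(w)\,dw$.

Write $m^+$ for the even member of $\{m,m+1\}$. Let $L_2(m)$ be the list with the single entry $m$. The list $L_{n+1}(m)$ is obtained from $L_n(m)$ by replacing each entry $l$ with the entries
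\[l+1,\quad pl^++1,\quad p^2l^++1,\quad p^3l^++1,\ \ldots\]
Entries are counted with multiplicity.
\end{Def}

\noindent{\bf Theorem~\ref{thm:local}.}
\emph{Let $P$ be a prime of $A$ over $p$ with ramification index $e$, let $V=A_P$ be the localization, and let $\fd$ generate $\fD V$. For $n\geq2$ there are equivalences of augmented $E_\infty$-$V$-algebras
\[\thh{n}(V)\simeq
\begin{cases}
\bigotimes_{m\in L_n(2p)}C(m,p)&\text{if }e=1,\\[2pt]
C(n,\fd)\otimes\bigotimes_{m\in L_n(2),\ m>n}C(m,p)&\text{if }e>1,
\end{cases}\]
with one exception. If $p=2$, $e>1$ is odd and $n\geq4$ is even, the factor $C(n,\fd)\otimes C(2n+1,2)$ is replaced by the cdga $C'(n,\fd)$ of \eqref{eq:Cprime}.}

\medskip
Corollary~\ref{cor:groups} turns this into a product formula for the number of cyclic summands of each order in each degree. Corollary~\ref{cor:taq} gives the integral topological Andr\'e-Quillen homology of $A$; for $A=\Z$ there are no higher Bocksteins. Reduction modulo $P$ recovers the theorem of \cite{DLR}.

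At unramified primes we can pass from spheres to arbitrary spaces. For a finitely generated abelian group $H$, let $M(H,n)$ be the wedge of spheres $S^n$ and complexes $S^n\cup_me^{n+1}$ given by the rank and the invariant factors of $H$.

\medskip\noindent{\bf Theorem~\ref{thm:spaces}.}
\emph{Let $P$ be unramified, $V=A_P$, and let $X$ be a connected CW complex of finite type. There is an equivalence of $V$-modules
\[X\otimes HV\simeq\bigotimes_{n\geq1}\big(M(H_n(X),n)\otimes HV\big),\]
where the outer tensor product is over $V$. If $X$ is simply connected, there is such an equivalence of augmented $E_\infty$-$V$-algebras.}

\medskip
In particular, as graded abelian groups,
\[\pi_*(T^r\otimes H\Z)\cong\pi_*\bigotimes_{n=1}^r\thh{n}(\Z)^{\otimes\binom rn}.\]
Thus the integers satisfy an additive form of the stability property studied in \cite{LR}. We do not determine the products when $X$ is not simply connected. At ramified primes the conclusion of Theorem~\ref{thm:spaces} can fail (Note~\ref{note:ram}).

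Two of our tools are borrowed. The resolutions in Section~\ref{sec:el} are those of Cartan \cite{C} and Tate \cite{T}. The use of $\THH$ relative to $\bS[z]$ goes back to Bhatt, Lurie and Scholze, see \cite{BMS}, and Krause and Nikolaus \cite{KN} used it to reprove \eqref{eq:LM}. The main new step is Proposition~\ref{prop:null}, which shows that a certain $E_\infty$-map is null. Its proof is modelled on the classical principle that the obstructions attached to an $H$-map are primitive.

\section{Suspending elementary complexes}\label{sec:el}

We work in $\infty$-categories and omit $H$ from the notation for Eilenberg-Mac\,Lane spectra. For a commutative ring $k$, let $\cC_k$ be the category of augmented $E_\infty$-$k$-algebras. It has zero object $k$ and coproduct $\otimes=\otimes_k$. The cofiber of $R\to R'$ is $R'\otimes_Rk$, and suspension is the bar construction $\B R=k\otimes_Rk$. Thus
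\[\thh{n}(A)=\B^n(A\otimes_\bS A)\quad\text{in }\cC_A.\]
We write $\bar R$ for the augmentation ideal, $N[m]$ for the shift of a module, and $[-,-]$ for homotopy classes of maps. We call $R$ connected if $\bar R$ is $1$-connective. The following facts are standard.

\begin{enumerate}[(A)]
\item The trivial square zero extension functor $N\mapsto k\oplus N$ has a left adjoint $\TAQ$, so $\TAQ(\B R)\simeq\TAQ(R)[1]$. If $\bar R$ is $m$-connective with $m\geq1$, then $\pi_i\bar R\to\pi_i\TAQ(R)$ is bijective for $i<2m$ \cite{Ba}, \cite[Theorem 7.4.3.1]{HA}. If $\pi_*\bar R$ is a single copy of $k$ in degree $m>0$, then $R\simeq k\oplus k[m]$ \cite[Proposition 2.1]{DLR}.
\item If $R$ is connected, then $-\otimes_Rk$ detects equivalences of connective $R$-modules, as one sees from the lowest homotopy group of the cofiber. Together with (A), this shows that $\TAQ$ detects equivalences of connected algebras.
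\item For non-negatively graded cdgas, $R'\otimes_RR''$ models the pushout in $\cC_k$ if $R'$ is free as a graded $R$-module. Strict fibers of surjections model fibers in $\cC_k$.
\end{enumerate}

In this section and the next, $V$ is as in Definition~\ref{def:el}. The differential of $C(m,a)$ is given by $d\gamma_j(x')=ax\gamma_{j-1}(x')$ for odd $m$, and by $d(x'\gamma_{j-1}(x))=ja\gamma_j(x)$ for even $m$. So for $a\neq0$ its homology in positive degrees is
\begin{equation}\label{eq:hom}
V/a\ \text{ in degree }j(m+1)-1\quad(m\text{ odd}),\qquad
V/ja\ \text{ in degree }jm\quad(m\text{ even}),
\end{equation}
for $j\geq1$. We give $x$ and $x'$ weight one. On a weight-graded cdga, $\psi^b$ denotes the endomorphism which is multiplication by $b^w$ in weight $w$.

We need a resolution $G(m)\to K(m)\xrightarrow{\sim}V$ that is free over $G(m)$. For odd $m$ take $K(m)=C(m,1)$. For even $m$ put $x_k=x^{p^k}/p^{(p^k-1)/(p-1)}$. This is a unit multiple of $\gamma_{p^k}(x)$, and $x_{k-1}^p=px_k$. Let
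\[K(m)=\Gamma(x)\otimes\Lambda(s_0,s_1,\ldots)\otimes\Gamma(\varphi_1,\varphi_2,\ldots),\qquad
ds_k=x_k,\quad d\varphi_k=ps_k-x_{k-1}^{p-1}s_{k-1},\]
where $s_k$ and $\varphi_k$ have weight $p^k$. Over the residue field $\kappa$ this is the tensor product of the standard resolutions of $\kappa$ over the algebras $\kappa[x_k]/x_k^p$. As $K(m)$ is of finite type, $K(m)\to V$ is a quasi-isomorphism.

Put
\[N(m)=\bigotimes_{k\geq1}C(p^km^++1,p).\]
For $p=2$ and even $n$ we also need the cdga
\begin{equation}\label{eq:Cprime}
\begin{gathered}
C'(n,a)=\Gamma(x)\otimes\Lambda(s_0,s_1)\otimes\Gamma(\varphi),\qquad |x|=n,\\
ds_0=ax,\qquad ds_1=a^2\gamma_2(x),\qquad d\varphi=2s_1-axs_0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:bar}
Let $m\geq1$ and $a\in V$.
\begin{enumerate}[(i)]
\item $\B G(m)\simeq G(m+1)$ for odd $m$, and $\B G(m)\simeq G(m+1)\otimes N(m)$ for even $m$. In both cases $\B\psi^b$ corresponds to $\psi^b$ on $G(m+1)$. For even $m$ it corresponds to $\psi^{b^{p^k}}$ on the $k$th factor of $N(m)$.
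\item If $m$ is even, or if $p$ divides $a^{p-1}$, then $\B C(m,a)\simeq C(m+1,a)\otimes N(m)$. For even $m$, the suspension of $G(m)\to C(m,a)$ is the evident inclusion.
\item If $m$ is odd, $p=2$ and $2$ divides $a^2$, then
\begin{align*}
\B C(m,a)&\simeq C'(m+1,a)\otimes\bigotimes_{k\geq2}C(2^k(m+1)+1,2),\\
\B^2C(m,a)&\simeq\B\big(C(m+1,a)\otimes N(m)\big).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compute $V\otimes_{G(m)}K(m)$ and note that $\psi^b$ extends to $K(m)$.

Let $m$ be even. The element $as_0-x'$ is a cycle in $C(m,a)\otimes_{G(m)}K(m)$. Adjoin a divided power generator $w$ with $dw=as_0-x'$. The result is free over $C(m,a)$ and isomorphic to $K(m)\otimes K(m+1)$, so it resolves $V$. Dividing out the augmentation ideal of $C(m,a)$ leaves $\Lambda(s_0)\otimes\Gamma(w)\otimes N(m)$ with $dw=as_0$. This proves (ii) for even $m$.

Let $m$ be odd. Then $C(m,a)$ is the cofiber of $\psi^a$ on $G(m)$, so $\B C(m,a)$ is the cofiber of $\psi^a$ on $G(m+1)$. This cofiber has the underlying algebra of $K(m+1)$ and the differential
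\[ds_k=a^{p^k}x_k,\qquad d\varphi_k=ps_k-a^{(p-1)p^{k-1}}x_{k-1}^{p-1}s_{k-1}.\]
Whenever $p$ divides $a^{(p-1)p^{k-1}}$, the cycle $s_k'=p^{-1}d\varphi_k$ can replace $s_k$ as an exterior generator. Then $s_k'$ and $\varphi_k$ generate a tensor factor $C(p^k(m+1)+1,p)$. This applies to all $k\geq1$ in (ii) and to all $k\geq2$ in (iii). We obtain (ii) and the first equivalence in (iii).

Finally, $\B^2C(m,a)$ is the cofiber of $\B\psi^a$ on $G(m+2)\otimes N(m)$. If $l$ is odd and $p$ divides $b$, then $\psi^b$ is null on $C(l,p)$. Indeed, it factors through $C(l,1)\simeq V$, by the maps $(x,x')\mapsto(x,px')$ and $(x,x')\mapsto(bx,p^{-1}bx')$. Under the hypotheses of (iii), $\B\psi^a$ is therefore null on $N(m)$. Its cofiber is $C(m+2,a)\otimes N(m)\otimes\B N(m)$. Since $N(m+1)=N(m)$, this is $\B(C(m+1,a)\otimes N(m))$ by (ii).
\end{proof}

\begin{lemma}\label{lem:taq}
There is an equivalence $\TAQ(G(3))\simeq V[3]\oplus Z$, where $Z$ is $(4p-1)$-connective and multiplication by $p$ on $Z$ is nullhomotopic.
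\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bar}, $\B^nG(3)$ is the tensor product of $G(n+3)$ and a family of complexes $C(m,p)$. All of these have $m\geq n+4p-1$. This follows by induction, since each suspension raises $m$ by at least one, and the factors produced by $G(n+2)$, for even $n\geq2$, have $m\geq p(n+2)+1\geq n+4p-1$.

In degrees below $2(n+3)$, the reduced homology thus consists of $V$ in degree $n+3$ and one copy of $V/p$ in each degree $m$. Apply (A) and let $n$ grow. This gives the homotopy groups of $\TAQ(G(3))$. Over a principal ideal domain every complex is equivalent to its homology, so the claim follows.
\end{proof}

\section{Identifying a null map}

Write $G(2)=\Gamma(y)$, with the comultiplication $\Delta\gamma_w(y)=\sum_{i+j=w}\gamma_i(y)\otimes\gamma_j(y)$. Every suspension $\B R$ has a pinch map $\nabla\colon\B R\to\B R\otimes\B R$, which is counital and natural in $R$.

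\begin{lemma}\label{lem:pinch}
Under $\B G(1)\simeq G(2)$, the map $\nabla$ is homotopic to $\Delta$ in $\cC_V$.
\end{lemma}

\begin{proof}
Both maps lift to weight-graded $E_\infty$-algebras. In the source and the target, the part of weight $w$ has homotopy only in degree $2w$. Graded modules with this property form the heart of a $t$-structure whose connective objects are closed under tensor products. So a graded $E_\infty$-map between two such algebras is determined by its effect on homotopy. Both maps send $y$ to $y\otimes1+1\otimes y$, and this determines that effect because the target is torsion free.
\end{proof}

\begin{prop}\label{prop:null}
Let $Q\in\cC_V$, put $U=\B Q$, and suppose that $\pi_*U=V[u]$ with $|u|=2$. For every map $\theta\colon Q\to G(1)$ in $\cC_V$, the composite
\[U\xrightarrow{\B\theta}\Gamma(y)\longrightarrow\Gamma(y)/(y)\]
is null in $\cC_V$.
\end{prop}

\begin{proof}
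Replace the target by the quasi-isomorphic cdga $C=C(2,1)=\Gamma(y)\otimes\Lambda(y')$, and call the composite $f\colon U\to C$. For $w\geq1$, the weight $w$ part $C_w$ has basis $\gamma_w(y)$, $y'\gamma_{w-1}(y)$, and $C_w\simeq(V/w)[2w]$. Let $C_{\leq w}$ be the quotient of $C$ by the weights above $w$, and let $f_w\colon U\to C_{\leq w}$ be induced by $f$. There are fiber sequences
\[V\oplus C_w\longrightarrow C_{\leq w}\longrightarrow C_{\leq w-1}\]
in $\cC_V$. A nullhomotopy of $f_{w-1}$ therefore determines a lift of $f_w$ to a class
\[g\in[U,V\oplus C_w]=[\TAQ(U),C_w].\]
If $g=0$, the nullhomotopy lifts to one of $f_w$. We show by induction that $g$ always vanishes. As $C=\lim C_{\leq w}$ and $C_{\leq0}=V$, this proves the proposition.

The Tor spectral sequence shows that $\pi_*\B U$ is exterior on a class of degree three. So $\B U\simeq G(3)$ by (A), and Lemma~\ref{lem:taq} gives $\TAQ(U)\simeq V[2]\oplus Z[-1]$. We have $\pi_2C_w=0$ for all $w\geq1$, and $Z[-1]$ is $(4p-2)$-connective. Since $2p<4p-2$, it follows that
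\begin{equation}\label{eq:obs}
[\TAQ(U),C_w]\text{ is annihilated by $p$ for all $w\geq1$, and is zero for }w\leq p.
\end{equation}
This settles the cases $w\leq p$. In particular $f_p$ is null.

Let $M=(V/p)[2p]$. Let $\rho\colon C\to V\oplus M$ send $\gamma_p(y)$ to the generator of $M$ and all other basis elements of positive weight to zero. This is a map of cdgas, since $p$ divides $\binom pi$ for $0<i<p$. It factors through $C_{\leq p}$, so $\rho f$ is null. Extend $\Delta$ to $C$ by making $y'$ primitive, and put
\[\delta=(1\otimes\rho)\Delta\colon C\longrightarrow C\otimes(V\oplus M).\]
Lemma~\ref{lem:pinch} and the naturality of $\nabla$ give $\Delta f\simeq(f\otimes f)\nabla$. Hence
\begin{equation}\label{eq:const}
\delta f\simeq(f\otimes\rho f)\nabla\simeq\iota f,
\end{equation}
where $\iota$ is the inclusion of the first tensor factor.

Now let $w>p$. On $C_w$ we have $\delta=\iota+D$, where $D\colon C_w\to C_{w-p}\otimes M$ sends $\gamma_w(y)$ to $\gamma_{w-p}(y)$ and $y'\gamma_{w-1}(y)$ to $y'\gamma_{w-p-1}(y)$. So there is an exact sequence of complexes
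\begin{equation}\label{eq:ses}
0\longrightarrow C_w\xrightarrow{\ p\ }C_w\xrightarrow{\ D\ }C_{w-p}\otimes M\longrightarrow0.
\end{equation}
Put $E=C_{\leq w-p}$. Then $\delta$ induces a map of cdgas $\delta_w\colon C_{\leq w}\to E\otimes(V\oplus M)$. By \eqref{eq:const}, $\delta_wf_w\simeq\iota f_{w-p}$, which is null by induction. On the other hand, $\delta_wf_w$ is the composite
\[U\xrightarrow{\ g\ }V\oplus C_w\xrightarrow{\ D\ }V\oplus(E\otimes M)\xrightarrow{\ j\ }E\otimes(V\oplus M),\]
where $j$ is the fiber of the projection $E\otimes(V\oplus M)\to E$. This projection has a section, so it induces a surjection on $\pi_1\mathrm{Map}(U,-)$. By the long exact sequence, $j$ sends only the null class to the null class.

Thus $Dg=0$ in $[\TAQ(U),E\otimes M]$, and therefore also in the direct summand $[\TAQ(U),C_{w-p}\otimes M]$. By \eqref{eq:ses} the class $g$ is divisible by $p$, and by \eqref{eq:obs} it is zero.
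\end{proof}

\section{The calculation of $\thh{2}(A)$}

Fix a nonzero prime $P$ of $A$ over $p$. Let $V=A_P$, with uniformizer $\varpi$, valuation $v$ and residue field $\F_q$. Put $e=v(p)$, and let $\fd$ generate $\fD V$. For a connected pointed space $X$ we have $X\otimes V\simeq(X\otimes A)\otimes_AV$, because $\mathrm{Map}(V,R)$ is a union of components of $\mathrm{Map}(A,R)$ for every $E_\infty$-ring $R$.

Let $\bS[z]=\Sigma^\infty_+\mathbb N$ map to $V$ by $z\mapsto\varpi$, and put $Q=V\otimes_{\bS[z]}V$. The map $i\colon V[z]=V\otimes_\bS\bS[z]\to V\otimes_\bS V$ has cofiber $Q$ in $\cC_V$, and $\B V[z]\simeq G(1)$. So we have a sequence
\begin{equation}\label{eq:puppe}
V[z]\xrightarrow{\ i\ }V\otimes_\bS V\longrightarrow Q\xrightarrow{\ \partial\ }G(1)\xrightarrow{\B i}\THH(V)\longrightarrow U\xrightarrow{\B\partial}\Gamma(y)\xrightarrow{\B^2i}\thh{2}(V)
\end{equation}
in which any three consecutive terms form a cofiber sequence. Here $U=\B Q$ is $\THH$ of $V$ relative to $\bS[z]$.

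The next lemma is the localized form of \cite[Theorem 3.1]{KN}, and is indicated in a remark there.

\begin{lemma}
$\pi_*U=V[u]$ with $|u|=2$.
\end{lemma}

\begin{proof}
As $U=\THH(V)\otimes_{G(1)}V$, each $\pi_iU$ is finitely generated by \eqref{eq:LM}. Base change along $z\mapsto0$ gives $U/\varpi\simeq\THH(\F_q)$, whose homotopy ring is $\F_q[u]$ by B\"okstedt's theorem. By Nakayama's lemma, $\pi_*U$ vanishes in odd degrees and is free of rank one in even non-negative degrees, generated by the powers of a lift of $u$.
\end{proof}

\begin{prop}\label{prop:two}
There is an equivalence $\thh{2}(V)\simeq\Gamma(y)/(\fd y)$ in $\cC_V$ under which $\B^2i$ is the quotient map.
\end{prop}

\begin{proof}
By (A), $\TAQ(Q)=\TAQ(U)[-1]$ is $1$-connective with $\pi_1\cong\pi_2U$. Hence
\[[Q,G(1)]=[\TAQ(Q),V[1]]\cong\mathrm{Hom}_V(\pi_2U,V).\]
In other words, a map $Q\to G(1)$ is classified by the value of its suspension on $u$. Let $\theta$ be the map with $\B\theta(u)=y$, and write $\B\partial(u)=ay$. Then $\partial\simeq\psi^a\theta$, and so $\B\partial\simeq\psi^a\circ\B\theta$.

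The $U$-module $V$ is the cofiber of multiplication by $u$. Therefore the $\Gamma(y)$-module $\thh{2}(V)=\Gamma(y)\otimes_UV$ is the cofiber of multiplication by $ay$. In degree two this gives
\[V/a\cong\thh{2}_2(V)\cong\THH_1(V)\cong V/\fd,\]
so $(a)=(\fd)$. Since $ay$ is not a zero divisor, $\B^2i$ induces an isomorphism $\Gamma(y)/(\fd y)\cong\thh{2}_*(V)$.

The endomorphism $\psi^a$ maps the ideal $(y)$ into $(\fd y)$. Hence the composite
\[U\xrightarrow{\B\theta}\Gamma(y)\xrightarrow{\psi^a}\Gamma(y)\longrightarrow\Gamma(y)/(\fd y)\]
factors through the map $U\to\Gamma(y)/(y)$ of Proposition~\ref{prop:null}, and is null. A nullhomotopy gives a map from the cofiber $\thh{2}(V)$ to $\Gamma(y)/(\fd y)$ under $\Gamma(y)$. By the previous paragraph it is an isomorphism on homotopy.
\end{proof}

\begin{theo}\label{thm:formal}
For every $n\geq2$ there is an equivalence
\[\thh{n}(A)\simeq\B^{n-2}\big(\Gamma_A(y)/(\fD y)\big)\]
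in $\cC_A$. In particular, $\thh{2}_{2j}(A)\cong A/j\fD$ and the odd groups of $\thh{2}(A)$ vanish.
\end{theo}

\begin{proof}
It suffices to treat $n=2$. Let $R$ be either $\thh{2}(A)$ or $\Gamma_A(y)/(\fD y)$. By Proposition~\ref{prop:two}, each $\pi_i\bar R$ is a torsion module supported at finitely many primes. So
\[\bar R\longrightarrow\prod_P\bar R\otimes_AA_P\]
is an equivalence of non-unital $E_\infty$-$A$-algebras. The same proposition identifies the factors for the two choices of $R$. An augmented algebra is determined by its augmentation ideal as a non-unital algebra \cite{Ba}, so the theorem follows.
\end{proof}

\begin{note}\label{note:one}
The algebra $\THH(A)$ is not formal. If it were, it would be a trivial square zero extension of $A$ by \eqref{eq:LM}. Then all products of positive degree classes in $\THH_*(A,A/P)$ would vanish. But that ring has a polynomial generator \cite[Proposition 4.2]{DLR}.
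\end{note}

\section{The calculation of $\thh{n}_*(A)$}

We keep the notation of the previous section. The smallest entry of $L_n(2)$ is $n$, and it occurs once. For even $n\geq4$ and $p=2$, the list also contains $2n+1$.

\begin{theo}\label{thm:local}
Let $n\geq2$. In $\cC_V$ there are the following equivalences.
\begin{enumerate}[(i)]
\item If $e=1$, then $\thh{n}(V)\simeq\bigotimes_{m\in L_n(2p)}C(m,p)$.
\item If $e>1$ and we are not in case (iii), then
\[\thh{n}(V)\simeq C(n,\fd)\otimes\bigotimes_{m\in L_n(2),\ m>n}C(m,p).\]
\item If $p=2$, $e>1$ is odd and $n\geq4$ is even, the formula in (ii) holds after replacing $C(n,\fd)\otimes C(2n+1,2)$ by $C'(n,\fd)$.
\end{enumerate}
\end{theo}

\begin{proof}
Proposition~\ref{prop:two} and \eqref{eq:hom} give $\thh{2}(V)\simeq C(2,\fd)$. The functor $\B$ preserves tensor products. By Lemma~\ref{lem:bar}(ii), it acts on the complexes $C(m,p)$ by the rule that defines the lists $L_n$.

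Suppose $e=1$. Then $\fd$ is a unit. Define $C(2p,p)\to\Gamma(y)/(y)$ by $\gamma_j(x)\mapsto\gamma_p(y)^j/j!$ and $x'\mapsto0$. The element $\gamma_p(y)^j/j!$ is a unit multiple of $\gamma_{pj}(y)$, so this map is a quasi-isomorphism by \eqref{eq:hom}. This proves (i) for $n=2$, and induction gives the rest.

Suppose $e>1$. We have $v(\fd)\geq e-1$, with equality exactly when $p\nmid e$ \cite[III, Proposition 13]{Se}. So $p$ divides $\fd^{p-1}$ unless $p=2$ and $e$ is odd. Outside that case, Lemma~\ref{lem:bar}(ii) also applies to $C(n,\fd)$, and (ii) follows by induction.

If $p=2$ and $e>1$ is odd, then $2$ still divides $\fd^2$. Lemma~\ref{lem:bar}(ii) gives formula (ii) for $n=3$. If formula (ii) holds for an odd $n$, then Lemma~\ref{lem:bar}(iii) gives formula (iii) for $n+1$ and formula (ii) for $n+2$.
\end{proof}

These models determine the homotopy rings, and tensoring them with a $V$-module gives $\thh{n}$ with coefficients in that module. Modulo $\varpi$ all their differentials vanish, and one obtains the iterated Tor algebras of \cite{DLR}.

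To list the integral groups, let $R$ be a connected $V$-algebra whose positive homotopy groups have finite length. Let $\nu_{i,r}$ be the number of cyclic summands of length at least $r$ in $\pi_iR$, and put
\[f_r(R)=1+(1+t)\sum_{i>0}\nu_{i,r}t^i\qquad(r\geq1).\]
The number of summands $V/\varpi^r$ in $\pi_iR$ is the coefficient of $t^i$ in $(f_r(R)-f_{r+1}(R))/(1+t)$.

\begin{cor}\label{cor:groups}
The series $f_r(\thh{n}(V))$ is the product of the series $f_r$ of the tensor factors in Theorem~\ref{thm:local}. These are
\[f_r(C(m,a))=\begin{cases}
(1+t^m)/(1-t^{m+1})&m\text{ odd},\ r\leq v(a),\\
1&m\text{ odd},\ r>v(a),\\
(1+t^{p^jm+1})/(1-t^{p^jm})&m\text{ even},
\end{cases}\]
where $j\geq0$ is least with $r\leq v(a)+je$. In case (iii),
\[f_r(C'(n,\fd))=\begin{cases}
(1+t^{2n+1})/\big((1-t^n)(1-t^{n+1})\big)&r\leq e-1,\\
f_r(C(2n,\fd^2))&r\geq e.
\end{cases}\]
\end{cor}

\begin{proof}
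The derived tensor product of $V/\varpi^l$ and $V/\varpi^{l'}$ has $V/\varpi^{\min(l,l')}$ in degrees $0$ and $1$. Hence $f_r$ is multiplicative. The first formula restates \eqref{eq:hom}.

In case (iii) we have $v(\fd)=e-1$, so $\fd$ and $2/\fd$ both lie in the maximal ideal. The differential of $C'=C'(n,\fd)$ is $\fd\cdot d'$, where
\[d's_0=x,\qquad d's_1=\fd\gamma_2(x),\qquad d'\varphi=(2/\fd)s_1-xs_0.\]
So every cyclic summand has length at least $e-1$. For $r\leq e-1$, the series $f_r$ is therefore the Poincar\'e series of the underlying graded module, which is the one stated.

The divided powers of $\gamma_2(x)$ together with $s_1$ generate a copy of $C(2n,\fd)$ in $(C',d')$, which is degreewise a direct summand. Modulo $\varpi$, the complex $(C',d')$ is the tensor product of this subcomplex with the standard resolution $\F_q[x]/x^2\otimes\Lambda(s_0)\otimes\Gamma(\varphi)$ of $\F_q$. So the inclusion is a quasi-isomorphism, and $(C',d')$ is the direct sum of $C(2n,\fd)$ and a contractible complex. Multiplying the differential by $\fd$, we see that $C'$ is the direct sum of $C(2n,\fd^2)$ and shifted copies of $V\xrightarrow{\fd}V$. This gives the case $r\geq e$.
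\end{proof}

For example, the groups $\thh{n}_i(\Z)$ for $n=3,4$ and $0<i\leq14$ are cyclic. They vanish for $i<5$, and the remaining orders are as follows.
\[\begin{array}{c|cccccccccc}
i&5&6&7&8&9&10&11&12&13&14\\\hline
n=3&2&1&3&1&2&1&10&1&1&2\\
n=4&1&2&1&3&1&2&1&20&2&1
\end{array}\]

Write $\TAQ_*(A)=\pi_*\TAQ(A\otimes_\bS A)$ for the topological Andr\'e-Quillen homology of $A$ over the sphere, with coefficients in $A$.

\begin{cor}\label{cor:taq}
We have $\TAQ_0(A)_P\cong V/\fd$. For $i>0$, $\TAQ_i(A)_P$ is a free $V/p$-module. Its rank is the multiplicity of $n+i$ in $L_n(2p)$ if $e=1$, and in $L_n(2)$ if $e>1$, for any odd $n>\max(i,2)$. In particular, $\TAQ_*(\Z)$ is a sum of cyclic groups of prime order.
\end{cor}

\begin{proof}
The augmentation ideal of $\thh{n}(V)$ is $n$-connective, so $\TAQ_i(A)_P\cong\thh{n}_{n+i}(V)$ for $0\leq i<n$ by (A). In positive degrees below $2n$, each factor $C(m,a)$ in Theorem~\ref{thm:local} contributes only its bottom group $V/a$ in degree $m$, and products do not contribute.
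\end{proof}

\section{Other spaces in the unramified case}

In this section $P$ is unramified. For a pointed space $X$ put $\cL(X)=X\otimes V\in\cC_V$. This is the colimit preserving functor with $\cL(S^0)=V\otimes_\bS V$. Let $\cH$ be the colimit preserving functor with $\cH(S^0)=V[z]$. The map $i$ of \eqref{eq:puppe} extends to a natural transformation $\cH\to\cL$.

For a simplicial set $X$, $\cH(X)$ is the symmetric algebra on the simplicial module $V\otimes\tilde\Z[X]$; here the generator of $V[z]$ is taken to be $z-\varpi$. So $\cH$ factors through the reduced chain complex, by a colimit preserving functor on connective complexes of abelian groups.

By Proposition~\ref{prop:two}, the map $\cH(S^2)\to\cL(S^2)$ is $G(2)\to C(2,1)$. Lemma~\ref{lem:bar} and the equivalence $C(3,1)\simeq V$ now show that $\cH(S^3)\simeq G(3)\otimes N(2)$, and that
\begin{equation}\label{eq:sec}
N(2)\longrightarrow\cH(S^3)\longrightarrow\cL(S^3)\quad\text{is an equivalence.}
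\end{equation}

\begin{theo}\label{thm:spaces}
For a connected CW complex $X$ of finite type there is an equivalence of $V$-modules
\[\cL(X)\simeq\bigotimes_{n\geq1}\cL(M(H_n(X),n)).\]
If $X$ is simply connected, there is such an equivalence in $\cC_V$.
\end{theo}

We treat high and low dimensional cells separately.

\begin{lemma}\label{lem:section}
If $M=M(H,n)$ with $n\geq3$, then $\cH(M)\to\cL(M)$ has a section up to homotopy in $\cC_V$.
\end{lemma}

\begin{proof}
The property passes to wedges and suspensions, and it holds for $S^3$ by \eqref{eq:sec}. So let $M=S^3\cup_me^4$. The degree $m$ map of $S^3$ is multiplication by $m$ on chains, so it acts on $\cH(S^3)$ as $\B^3\psi^m$. By Lemma~\ref{lem:bar}(i) this restricts to an endomorphism of $N(2)$, say with cofiber $J$. Taking cofibers of the three self-maps in \eqref{eq:sec} gives maps $J\to\cH(M)\to\cL(M)$ whose composite is an equivalence.
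\end{proof}

\begin{lemma}\label{lem:low}
Let $Y$ be a finite CW complex of dimension at most three with one $0$-cell. Then $\cL(Y)\simeq\bigotimes_{n=1}^3\cL(M(H_n(Y),n))$ as $V$-modules.
\end{lemma}

\begin{proof}
Let $Y^i$ be the skeleta, and let $W_i=Y^i/Y^{i-1}$, a wedge of $c_i$ spheres. Put
\[R=\cL(Y^1)\otimes_{\cH(Y^1)}\cH(Y^2),\qquad S(Y)=\cL(Y^2)\otimes_{\cH(Y^2)}\cH(Y).\]

We first describe $\cL(Y^2)$ as an $R$-module. Base change along $\cL(Y^1)\to V$ turns $R\to\cL(Y^2)$ into $\cH(W_2)\to\cL(W_2)$. The augmentation ideal of $\cL(Y^1)$ is $3$-connective by \eqref{eq:LM}, so this base change does not alter $\pi_2$. The augmentation ideal of $\cL(W_2)$ is $4$-connective by Proposition~\ref{prop:two}. Hence $\pi_2R\cong V\otimes H_2(W_2)$ and $\pi_2\cL(Y^2)=0$.

Let $y_1,\ldots,y_{c_2}\in\pi_2R$ correspond to any basis of $H_2(W_2)$. Extend the unit of $\cL(Y^2)$ over each cofiber $R/y_j$ and multiply, to obtain an $R$-module map
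\begin{equation}\label{eq:kos}
R/y_1\otimes_R\cdots\otimes_RR/y_{c_2}\longrightarrow\cL(Y^2).
\end{equation}
After base change the extensions are unique up to homotopy, because $\pi_3\cL(W_2)=0$. Decompose $W_2$ as a wedge according to the chosen basis. The base change of \eqref{eq:kos} is then a tensor product of copies of the equivalence $\Gamma(y)/(y)\simeq\cL(S^2)$. By (B), \eqref{eq:kos} is an equivalence.

Consequently the $V$-module $S(Y)$ is determined by the space $Y^1$ and the chain complexes of $Y^1\subset Y^2\subset Y$. Suppose the cellular chain complex of $Y'$ is isomorphic to that of $Y$. The isomorphism in degree one is realized by a homotopy equivalence of $1$-skeleta, since automorphisms of a free group surject onto those of its abelianization. So $S(Y)\simeq S(Y')$. By the Smith normal form we may take $Y'$ to be the wedge of the spaces $M(H_n(Y),n)$ and of some discs $S^i\cup_1e^{i+1}$.

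Next we compare $S(Y)$ with $\cL(Y)$. The map $Y\to Y\vee W_3$ that pinches the $3$-cells, followed by the projections $\cH(S^3)\to G(3)$, gives a map of $\cL(Y^2)$-algebras
\begin{equation}\label{eq:coact}
S(Y)\longrightarrow S(Y)\otimes\cH(W_3)\longrightarrow\cL(Y)\otimes G(3)^{\otimes c_3}.
\end{equation}
Its base change along $\cL(Y^2)\to V$ is a tensor power of
\[\cH(S^3)\xrightarrow{\nabla}\cH(S^3)\otimes\cH(S^3)\longrightarrow\cL(S^3)\otimes G(3).\]
On $\TAQ$, the pinch map is the diagonal. With respect to $\cH(S^3)\simeq N(2)\otimes G(3)$, the displayed composite therefore induces a triangular matrix on $\TAQ$. Its diagonal entries come from \eqref{eq:sec} and from the identity of $G(3)$. Applying (B) twice shows that \eqref{eq:coact} is an equivalence.

The same holds for $Y'$, so $\cL(Y)\otimes G(3)^{\otimes c_3}\simeq\cL(Y')\otimes G(3)^{\otimes c_3}$. The $i$th homotopy group of the left side is the sum of $\pi_i\cL(Y)$ and copies of lower homotopy groups of $\cL(Y)$. All these $V$-modules are finitely generated, so we can cancel by induction on $i$. This gives $\pi_*\cL(Y)\cong\pi_*\cL(Y')$, and hence $\cL(Y)\simeq\cL(Y')$ as $V$-modules.
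\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
We may assume that $X$ has one $0$-cell. For $n\geq2$ choose a complement of the cycles in the cellular $(n+1)$-chains, and represent a basis of it by elements of $\pi_{n+1}(X^{n+1},X^n)$. Attaching the corresponding cells to $X^n$ gives a complex $Y_n$ with maps $X^n\to Y_n\to X^{n+1}$. It has the homology of $X$ in degrees at most $n$, and no homology above. The colimit of the $Y_n$ is $X$.

For $n\geq3$ the homotopy cofiber of $Y_{n-1}\to Y_n$ is simply connected, and so it is $M_n=M(H_n(X),n)$. The map $Y_n\to M_n$ has a homotopy section on chains, so $\cH(Y_n)\to\cH(M_n)$ has a section. Together with Lemma~\ref{lem:section} and the naturality of $\cH\to\cL$, this gives a section of $\cL(Y_n)\to\cL(M_n)$. The resulting map
\[\cL(Y_{n-1})\otimes\cL(M_n)\longrightarrow\cL(Y_n)\]
is an equivalence after base change along $\cL(Y_{n-1})\to V$, and hence is an equivalence by (B). In the colimit we obtain
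\[\cL(X)\simeq\cL(Y_2)\otimes\bigotimes_{n\geq3}\cL(M_n)\quad\text{in }\cC_V.\]
Now apply Lemma~\ref{lem:low} to $Y_2$. If $X$ is simply connected, then so is $Y_2$, and $Y_2\simeq M(H_2(X),2)$. In that case the lemma is not needed, and the equivalence holds in $\cC_V$.
\end{proof}

For $A=\Z$ every prime is unramified and the groups $\pi_i(X\otimes H\Z)$ are finitely generated, so they depend only on $H_*(X)$. Taking $X=T^r$ gives the formula in the introduction. Its right side is evaluated by \eqref{eq:LM} and Corollary~\ref{cor:groups}.

\begin{note}\label{note:ram}
The hypothesis on $P$ cannot be dropped. The reason is the one that Dundas and Tenti \cite{DT} found for the dual numbers. Let $A=\Z[\sqrt3]$ and $\varpi=\sqrt3$, and take coefficients in $\F_3$ throughout.

For $S^1\vee S^1$ the second homotopy group has dimension three, and it contains the nonzero product $d_1\varpi\cdot d_2\varpi$ of the degree one classes of the two circles. For $S^1\vee S^1\vee S^2$ it has dimension four. On the torus, the two circle actions give derivations $d_1,d_2$ of $\pi_*(T^2\otimes HV)$, and
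\[0=d_1d_2(\varpi^2)=2(d_1\varpi\cdot d_2\varpi+\varpi\,d_1d_2\varpi).\]
So the product maps to zero with $\F_3$-coefficients. The $2$-cell contributes at most one dimension in degree two. Hence the second homotopy group for $T^2$ has dimension at most three, although $T^2$ and $S^1\vee S^1\vee S^2$ have the same homology.
\end{note}

\end{document}
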